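\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\ggc}{\mathrel{{\succ}\!\!{\succ}}}
\newcommand{\scs}{\mathsf{sc}}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\elc}{\mathcal{E}}

\title{A Short Proof of the Metric Distortion Bound\\ for Preference Intensities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A ranking with intensities is a ballot on which an agent marks each step of her
ranking as mild ($\succ$) or strong ($\ggc$). Abbaszadeh, Ansarifar, Latifian
and Seddighin showed that such ballots allow a deterministic rule to go below
the metric distortion of $3$. Their bound is $2+\max(\alpha,t_{\ell_{\max}})$,
where $\alpha$ is the threshold for a strong preference, $\ell_{\max}$ is the
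longest initial run of mild steps on any ballot, and $t_k$ is given by a pair of
nonlinear recurrences. Their proof reduces the choice of a scoring vector to a
zero-sum game and constructs an equilibrium of that game. We give a short,
self-contained proof of the same bound for all profiles and all
$\alpha\in[0,1]$, with no game to solve. We number positions upwards from an
agent's first strong step and give each position just enough weight to pay for
the positions below it. The key inequality is then the definition of the
weights, and a standard veto argument completes the proof.
\end{abstract}

\section{Introduction}

How well a voting rule can do depends on what the ballots tell it. Metric
distortion makes this dependence quantitative. Agents and alternatives are
points of an unknown metric space, and a rule is charged the worst-case ratio
between the total distance from the agents to its winner and their total
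distance to the best alternative. If the ballots are plain rankings, the best
ratio that a deterministic rule can guarantee is $3$~\cite{ABEPS18,GHS20}.

Kahng, Latifian and Shah~\cite{KLS23} proposed ballots such as
$a\succ b\ggc c$, which also say where the agent's preference is strong.
Abbaszadeh, Ansarifar, Latifian and Seddighin~\cite{AALS26} brought these
ballots to the metric setting. Their main theorem gives a rule with distortion
below $3$ for every threshold $0<\alpha<1$, provided that agents report all of
their strong preferences. This paper gives a simpler proof of that theorem.

\subsection{Related Work}

The study of distortion began with Procaccia and Rosenschein~\cite{PR06}, and
its metric version with Anshelevich et al.~\cite{ABEPS18}. Gkatzelis, Halpern
and Shah~\cite{GHS20} attained the optimal bound of $3$ through their
Ranking-Matching Lemma. They also obtained $2+\alpha$ for the $\alpha$-decisive
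metrics of Anshelevich and Postl~\cite{AP17}, which in our setting correspond to
ballots whose first step is strong. Abramowitz, Anshelevich and
Zhu~\cite{AAZ19} studied thresholds on the strength of pairwise preferences.

Kizilkaya and Kempe~\cite{KK22} reproved the Ranking-Matching Lemma with a
simple procedure, \textsc{FractionalVeto}, in which agents cancel the scores of
the alternatives they like least. Veto procedures with general initial scores
are studied further in~\cite{KK23,BFGT}.

The closest work is~\cite[Section~3.2]{AALS26}, which contains the only earlier
proof of the theorem that we know of. It has four stages. The Ranking-Matching
Lemma is applied to positional scores. The distortion is bounded by a maximum of
linear functions of the scoring vector. Minimizing this maximum is cast as a
zero-sum game, whose equilibrium is verified by an induction on block matrices.
Finally, the distortion analysis is repeated for profiles in which the agents'
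first strong steps are at different positions.

\subsection{Our Contribution}

As in~\cite{AALS26}, each agent divides one unit of score among the alternatives
that precede her first $\ggc$. She should do so in a way that keeps the score
close, on average, to every alternative $b$. We compare each distance from $b$
with the trivial estimate, twice the agent's own distance to $b$. Alternatives
ranked above $b$ meet this estimate and drop out of the comparison. The
requirement on the weight of $b$ therefore involves only the weights
\emph{below} $b$, and we can meet all the requirements one at a time, from the
bottom up.

This observation replaces the game, its equilibrium and the matrix induction by
a single definition, Equation~\eqref{eq:u}. It gives the bound in the form
\[
  \max\Bigl(2+\alpha,\;3-\frac{2}{U_{\ell_{\max}}}\Bigr),
\]
where $U_k$ is the sum of the first $k+1$ weights. A short calculation shows
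that this is exactly the bound of~\cite{AALS26}. Since $U_k$ is a sum of
positive terms, it is also immediate that $t_k$ increases with $k$, a fact that
is used there without proof. We treat each ballot separately, so general
profiles need no second argument.

The bound is not new, and after normalization our weights are the scoring
vectors of~\cite{AALS26}. The veto procedure is that of~\cite{KK22}, and
Lemma~\ref{lem:veto} combines its analysis with the triangle-inequality step
of~\cite{GHS20,AALS26}. Our contribution is the construction and analysis of the
weights. The proof uses no outside result.

\section{Preliminaries}

We use the model of~\cite{AALS26}. An election $\elc=(N,A,\vec\sigma)$ has a set
$N$ of $n$ agents, a set $A$ of $m$ alternatives, and a profile $\vec\sigma$ of
one ballot per agent.

\paragraph{Preference Elicitation.}
A ballot lists all alternatives from best to worst, with one of the signs
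$\succ$ and $\ggc$ between each two consecutive ones. A deterministic voting
rule maps each profile to an alternative.

\paragraph{Metric Framework.}
A metric is a symmetric function $d:(N\cup A)^2\to\mathbb{R}_{\ge0}$ that
satisfies $d(x,x)=0$ and the triangle inequality. Distinct points may be at
distance zero. The social cost of $a\in A$ is $\scs(a)=\sum_{i\in N}d(i,a)$.

\paragraph{Interpretation of the Intensities.}
Fix $\alpha\in[0,1]$, known to the rule. Elicitation is \emph{mandatory}: a
metric $d$ is $\alpha$-consistent with $\vec\sigma$ if, whenever $c'$
immediately follows $c$ on the ballot of agent $i$,
\begin{align*}
  \alpha\,d(i,c')<d(i,c)&\le d(i,c') &&\text{if the sign between them is }\succ,\\
  d(i,c)&\le\alpha\,d(i,c') &&\text{if the sign between them is }\ggc.
\end{align*}
In particular, an agent's distances never decrease along her ballot.

\paragraph{Metric Distortion.}
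The distortion $\dist_\alpha(a,\elc)$ of an alternative $a$ is the supremum of
$\scs(a)/\min_{b}\scs(b)$ over all $\alpha$-consistent metrics. We bound it by
$D$ by proving $\scs(a)\le D\,\scs(b)$ for every such metric and every $b\in A$.

\section{Upper Bound on the Distortion}

The guarantee depends on how early the agents report a strong preference.

\begin{definition}
The \emph{block} of agent $i$ consists of the alternatives that precede the
first $\ggc$ on her ballot, or of all alternatives if there is no $\ggc$. Her
\emph{intensity rank} $\ell_i$ is the size of her block minus one, and
$\ell_{\max}=\max_{i\in N}\ell_i$. A profile is \emph{moderate-up-to-$k$} if
$\ell_i=k$ for all $i$.
\end{definition}

Let $w_0=1$ and $t_0=-1$, and for $k\ge1$ let
\begin{equation}\label{eq:wt}
  w_k=1-\frac{2\alpha}{(1-\alpha)t_{k-1}+2w_{k-1}+2\alpha},
  \qquad
  t_k=w_k+(1-w_k)\,t_{k-1}.
\end{equation}
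Then $w_1=\frac{1+\alpha}{1+3\alpha}$ and $t_1=\frac{1-\alpha}{1+3\alpha}$, so
these are the sequences of~\cite{AALS26}, extended to $k=0$. The following
statement contains both the main theorem of that paper and its extension to
arbitrary profiles.

\begin{theorem}[Abbaszadeh et al.~\cite{AALS26}]\label{thm:main}
For every $\alpha\in[0,1]$ there is a deterministic rule $f$ such that, in every
election,
\[
  \dist_\alpha(f(\vec\sigma),\elc)\le 2+\max(\alpha,t_{\ell_{\max}}).
\]
In particular, $f$ has distortion at most $2+\max(\alpha,t_k)$ on
moderate-up-to-$k$ profiles.
\end{theorem}

We assume $\alpha>0$ until the end of the proof, where we treat $\alpha=0$.
Define weights $u_0,u_1,\dots$ and their partial sums by
\begin{equation}\label{eq:u}
  u_j=1+\frac12\sum_{s=0}^{j-1}\bigl(\alpha^{s-j}-1\bigr)u_s,
  \qquad
  U_k=u_0+\dots+u_k .
\end{equation}
Thus $u_0=1$. The coefficients $\alpha^{s-j}-1$ are nonnegative, so every $u_j$
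is at least $1$ and $U_k$ increases with $k$.

\begin{definition}\label{def:rule}
The rule $f$ has two phases.
\begin{enumerate}
\item \emph{Scoring.} Write the block of agent $i$ as
  $c_k\succ\dots\succ c_1\succ c_0$, where $k=\ell_i$. She gives the score
  $q_i(c_s)=u_s/U_k$ to each $c_s$, and $q_i(c)=0$ to every other alternative
  $c$.
\item \emph{Veto.} Each alternative $c$ starts with the score $\sum_i q_i(c)$.
  The agents take turns in a fixed order. An agent goes through her ballot from
  last to first and removes as much score as she can from each alternative,
  until she has removed one unit in all. The winner is the alternative from
  which score is removed last.
\end{enumerate}
\end{definition}

The scores add up to $n$, so every agent can finish her turn and no score is
left at the end. From now on, $d$ is any $\alpha$-consistent metric and $b$ is
any alternative. The first lemma bounds the cost of the winner by the distance
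from $b$ to the scores.

\begin{lemma}\label{lem:veto}
Let each $q_i$ be any probability distribution on $A$. The winner $a$ of the
veto phase satisfies
\[
  \scs(a)\le\scs(b)+\sum_{i\in N}\sum_{c\in A}q_i(c)\,d(b,c).
\]
\end{lemma}

\begin{proof}
Let $v_i(c)$ be the amount that agent $i$ removes from $c$. She removes score
only from her lowest-ranked alternative that still has some, and $a$ has some
until the end. Hence $v_i(c)>0$ implies $d(i,a)\le d(i,c)\le d(i,b)+d(b,c)$.
Averaging with the weights $v_i(c)$, which add up to $1$, gives
\[
  d(i,a)\le d(i,b)+\sum_{c}v_i(c)\,d(b,c).
\]
Sum over $i$, and use $\sum_i v_i(c)=\sum_i q_i(c)$.
\end{proof}

The second lemma is the heart of the proof. It concerns a single ballot.

\begin{lemma}\label{lem:ballot}
If agent $i$ has intensity rank $k$, her scores in Definition~\ref{def:rule}
satisfy
\[
  \sum_{c\in A}q_i(c)\,d(b,c)\le\max\Bigl(1+\alpha,\;2-\frac{2}{U_k}\Bigr)\,d(i,b).
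\]
\end{lemma}

\begin{proof}
Let $x=d(i,b)$, so that $d(b,c_s)\le x+d(i,c_s)$ for every $c_s$ in her block.
If $b$ is outside the block, a $\ggc$ separates $c_s$ from $b$. Then
$d(i,c_s)\le\alpha x$ and $d(b,c_s)\le(1+\alpha)x$ for all $s$, and we are done.

Otherwise $b=c_j$ for some $j$. For $s>j$ we have $d(i,c_s)\le x$, since $c_s$
is ranked above $b$. For $s<j$ we have $d(i,c_s)\le\alpha^{s-j}x$, since $c_s$
is $j-s$ mild steps below $b$. Also $d(b,c_j)=0$. Therefore
\begin{align*}
  \sum_{s=0}^{k}u_s\,d(b,c_s)
  &\le\Bigl(\sum_{s>j}2u_s+\sum_{s<j}(1+\alpha^{s-j})u_s\Bigr)x\\
  &=\Bigl(2U_k-2u_j+\sum_{s<j}(\alpha^{s-j}-1)u_s\Bigr)x
  \;=\;(2U_k-2)\,x,
\end{align*}
where the last equality is the definition~\eqref{eq:u} of $u_j$. Divide by
$U_k$.
\end{proof}

These two lemmas already bound the distortion. The third only translates the
bound into the notation of~\eqref{eq:wt}.

\begin{lemma}\label{lem:notation}
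For all $k\ge0$, we have $w_k=u_k/U_k$ and $t_k=1-2/U_k$.
\end{lemma}

\begin{proof}
Both identities hold for $k=0$. Let $k\ge1$ and assume them for $k-1$.
Equation~\eqref{eq:u} says that $S_j:=\sum_{s\le j}\alpha^{s-j}u_s$ equals
$U_j+2u_j-2$. Since $\alpha(S_k-u_k)=S_{k-1}$, we get
$\alpha(U_k+u_k-2)=U_{k-1}+2u_{k-1}-2$. Substituting $u_k=U_k-U_{k-1}$ gives
\[
  2\alpha U_k=(1-\alpha)(U_{k-1}-2)+2u_{k-1}+2\alpha U_{k-1}.
\]
Dividing by $U_{k-1}$ shows that the denominator in~\eqref{eq:wt} is
$2\alpha U_k/U_{k-1}$. Hence $w_k=1-U_{k-1}/U_k=u_k/U_k$, and
$t_k=(u_k+U_{k-1}-2)/U_k=1-2/U_k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $a=f(\vec\sigma)$. We have $U_{\ell_i}\le U_{\ell_{\max}}$ for every $i$, so
Lemmas~\ref{lem:veto}, \ref{lem:ballot} and~\ref{lem:notation} give
\[
  \scs(a)\le\scs(b)+\max\Bigl(1+\alpha,\;2-\frac{2}{U_{\ell_{\max}}}\Bigr)\scs(b)
  =\bigl(2+\max(\alpha,t_{\ell_{\max}})\bigr)\,\scs(b).
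\]

If $\alpha=0$, then $t_k=1$ for all $k\ge1$, so the claimed bound is $3$ when
$\ell_{\max}\ge1$ and $2$ when $\ell_{\max}=0$. Let each agent $i$ give her whole
unit to her first choice $c$. We always have $d(b,c)\le 2d(i,b)$. If $\ell_i=0$,
then $b=c$ or $d(i,c)=0$, so $d(b,c)\le d(i,b)$. Lemma~\ref{lem:veto} now gives
both bounds.
\end{proof}

For example, let $\alpha=1/2$ and $\ell_{\max}=2$. Then
$(u_0,u_1,u_2)=(1,\frac32,\frac{13}{4})$ and $U_2=\frac{23}{4}$. An agent with a
block of three gives $\frac{13}{23}$, $\frac{6}{23}$ and $\frac{4}{23}$ to her
first, second and third choices, and the distortion is at most
$3-\frac{8}{23}=2+t_2$.

\section{Discussion and Future Work}

The theorem does not require the weights to be optimal, but their optimality
also follows from~\eqref{eq:u}. Let $\alpha>0$, and suppose that an agent uses
some other distribution $(r_0,\dots,r_k)$ on her block. For $b=c_j$, the
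estimate in Lemma~\ref{lem:ballot} gives the factor $2-2\delta_j$, where
$\delta_j=r_j-\frac12\sum_{s<j}(\alpha^{s-j}-1)r_s$. With
$\delta=\min_j\delta_j$, induction on $j$ gives $r_j\ge\delta u_j$, and summing
gives $\delta\le1/U_k$. So the worst of these factors is at least
$2-2/U_k=1+t_k$. This recovers the value of the game in~\cite{AALS26} without
constructing a strategy for the opponent.

Lemma~\ref{lem:ballot} does not use the fact that the numbers $\alpha^{s-j}$ are
powers. If a ballot format guarantees $d(i,c_s)\le\rho_{sj}\,d(i,c_j)$ for $s<j$,
with known $\rho_{sj}\ge1$, the lemma holds with $\rho_{sj}$ in place of
$\alpha^{s-j}$ in~\eqref{eq:u}. This covers thresholds that vary with the agent
or the position.

The gap between Theorem~\ref{thm:main} and the lower bounds of~\cite{AALS26}
remains. By the optimality argument above, reweighting the block cannot improve
the estimate in Lemma~\ref{lem:ballot}. A better bound would need more, such as
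scores that depend on the other ballots or a veto phase that also uses the
intensities.

\begin{thebibliography}{10}

\bibitem{AALS26}
M.~Abbaszadeh, A.~Ansarifar, M.~Latifian, and M.~Seddighin.
Metric distortion with preference intensities.
In \emph{AAAI}, 2026. arXiv:2601.02095.

\bibitem{AAZ19}
B.~Abramowitz, E.~Anshelevich, and W.~Zhu.
Awareness of voter passion greatly improves the distortion of metric social
choice. In \emph{WINE}, 2019. arXiv:1906.10562.

\bibitem{ABEPS18}
E.~Anshelevich, O.~Bhardwaj, E.~Elkind, J.~Postl, and P.~Skowron.
Approximating optimal social choice under metric preferences.
\emph{Artificial Intelligence}, 264:27--51, 2018.

\bibitem{AP17}
E.~Anshelevich and J.~Postl.
Randomized social choice functions under metric preferences.
\emph{Journal of Artificial Intelligence Research}, 58:797--827, 2017.

\bibitem{BFGT}
B.~Berger, M.~Feldman, V.~Gkatzelis, and X.~Tan.
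Learning-augmented metric distortion via $(p,q)$-veto core.
arXiv:2307.07495.

\bibitem{GHS20}
V.~Gkatzelis, D.~Halpern, and N.~Shah.
Resolving the optimal metric distortion conjecture.
In \emph{FOCS}, pages 1427--1438, 2020.

\bibitem{KLS23}
A.~Kahng, M.~Latifian, and N.~Shah.
Voting with preference intensities.
In \emph{AAAI}, 2023.

\bibitem{KK22}
F.~E. Kizilkaya and D.~Kempe.
Plurality Veto: A simple voting rule achieving optimal metric distortion.
In \emph{IJCAI}, 2022. arXiv:2206.07098.

\bibitem{KK23}
F.~E. Kizilkaya and D.~Kempe.
Generalized veto core and a practical voting rule with optimal metric
distortion. In \emph{EC}, pages 913--936, 2023.

\bibitem{PR06}
A.~D. Procaccia and J.~S. Rosenschein.
The distortion of cardinal preferences in voting.
In \emph{Cooperative Information Agents}, 2006.

\end{thebibliography}

\end{document}
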